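\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}

\begin{document}

\title{Discretized rotation of order seven is generically periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda=2\cos(3\pi/7)$. We find a first integral of the discretized rotation
$$
(x,y)\mapsto (y,-\lfloor x+\lambda y+\eta\rfloor)
$$
on $\Z^2$, and prove that every orbit is periodic when $\eta$ lies in a dense $G_\delta$ set. Such a statement was known only for integer and quadratic $\lambda$. If the continued fraction of $\lambda$ has a property shared by almost all real numbers, then the same holds for all $\eta$, including $\eta=0$.
\end{abstract}

\maketitle

\section{Introduction}
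When a planar rotation is iterated in integer arithmetic, each step makes a small error. A basic question on space discretization is whether these errors can carry a point to infinity. For the standard invertible model the expected answer is the following, which arose both in the study of round-off \cite{Vi} and in that of shift radix systems \cite{ABPS06}.

\begin{conj}
\label{Conj}
Let $|\lambda|<2$. An integer sequence $(a_n)$ with
$0\le a_{n-1}+\lambda a_n+a_{n+1}<1$ for all $n$ is periodic.
\end{conj}

Following Akiyama and Peth\H o \cite{AP}, we allow a shift $\eta\in\R$ of the rounding interval:
\begin{equation}
\label{SRS}
-\eta\le a_{n-1}+\lambda a_n+a_{n+1}<1-\eta .
\end{equation}
The integer solutions of (\ref{SRS}) are the orbits of the bijection
$$
F:(x,y)\mapsto (y,-\lfloor x+\lambda y+\eta\rfloor)
$$
of $\Z^2$, which discretizes the rotation by $\theta$, where $\lambda=-2\cos\theta$.

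Conjecture \ref{Conj} is trivial for $\lambda=0,\pm1$. It was proved for $(1-\sqrt5)/2$ in \cite{LHV}, and for the eight quadratic numbers $(\pm1\pm\sqrt5)/2$, $\pm\sqrt2$, $\pm\sqrt3$ in \cite{ABPS08}; see also \cite{KLV}. All these proofs rest on the self-similarity of a piecewise isometry of the $2$-torus. For the next case, rotation of order seven, $\lambda$ is cubic and the torus has dimension four. Lowenstein and Vivaldi \cite{LV} studied this case and gave evidence that the hierarchy of orbits seen in the quadratic cases disappears. For general $(\lambda,\eta)$, Akiyama and Peth\H o \cite{AP} showed that infinitely many orbits are periodic. As far as we know, periodicity of {\it all} orbits has not been established for a single pair $(\lambda,\eta)$ with $\lambda$ outside the eleven values above; compare the accounts in \cite{AV,RB}. We prove

\begin{thm}
\label{Main}
Let $\lambda=2\cos(3\pi/7)$. There is a dense $G_\delta$ set of $\eta\in\R$ for which every orbit of $F$ on $\Z^2$ is periodic. For each such $\eta$ the periods are unbounded.
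\end{thm}

Thus for this cubic number, Conjecture \ref{Conj} holds after an arbitrarily small shift of the interval $[0,1)$. The unshifted case is tied to the continued fraction
$$
2\cos(3\pi/7)=[0;c_1,c_2,\dots]=[0;2,4,20,2,3,\dots].
$$

\begin{thm}
\label{CF}
Let $\lambda=2\cos(3\pi/7)$ and assume that
\begin{equation}
\label{Hyp}
c_{k+1}\ge 1000\,(c_1+\dots+c_k)\quad\text{for infinitely many }k.
\end{equation}
Then every orbit of $F$ is periodic for every $\eta\in\R$. In particular, Conjecture \ref{Conj} holds for this $\lambda$.
\end{thm}

Almost every real number satisfies (\ref{Hyp}) (Remark \ref{AE}), and cubic irrationals are commonly expected to behave like typical numbers in such respects. However, it is not even known whether $(c_k)$ is unbounded. So we do not obtain a new unconditional case of Conjecture \ref{Conj} itself. All the other results of this paper are unconditional.

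We use no self-similarity. Both theorems come from a conservation law. Write $\langle t\rangle=t-\lfloor t\rfloor$ and $s(t)=\langle t\rangle-1/2$, and define $\psi=\psi_\eta:\Z\to\R$ by
$$
\psi(0)=0,\qquad \psi(y+1)-\psi(y)=s(\lambda y+\eta).
$$

\begin{thm}
\label{Integral}
Let $\lambda=2\cos(3\pi/7)$ and $\eta\in\R$. There is an explicit function $H:\Z^2\to\Z$ with $H\circ F=H$ such that, for all solutions of (\ref{SRS}) and all $n$,
$$
H(a_n,a_{n+1})=2\sum_{j=1}^7\psi(a_{n+j})+O(1).
$$
The implied constant depends only on an upper bound for $|\eta|$.
\end{thm}

The formula for $H$ is (\ref{H}) below. The classical sums $\psi$ are unbounded \cite{Os}, so this is a real restriction on the orbits. It turns the periodicity problem into a problem on level sets of a sum of seven functions, each depending on one direction in the plane. Level sets of this kind occur in Pete's corner percolation \cite{Pe}, with two random walks as summands, and in Novikov's problem on quasi-periodic functions (see \cite{Ma}). For the map $F$, an approximate Hamiltonian in the limit $\lambda\to0$ was found by Reeve-Black and Vivaldi \cite{RBV}.

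In \S\ref{Gen} we add two results for arbitrary angles. It is expected in \cite{AP} that arbitrarily large periods occur for all $\lambda\ne0,\pm1$. We show that $F$ has infinite order for all these $\lambda$, so that this expectation follows from Conjecture \ref{Conj}. We also give, for every $\lambda$, a reversible rounding rule with error at most $2$ which has an unbounded orbit. Hence bounded error and reversibility alone cannot imply the conjecture, for any angle.

\section{Setting and strategy}
\label{Setting}

Put $f(y)=\lfloor\lambda y+\eta\rfloor$. By an {\it orbit} we mean a sequence $(a_n)_{n\in\Z}$ of integers with
\begin{equation}
\label{Rec}
a_{n-1}+f(a_n)+a_{n+1}=0,
\end{equation}
which is equivalent to (\ref{SRS}). Its rounding errors are
\begin{equation}
\label{Err}
u_n=\langle\lambda a_n+\eta\rangle=a_{n-1}+\lambda a_n+a_{n+1}+\eta\in[0,1).
\end{equation}
As $F$ is a bijection, an orbit which is bounded for $n\ge0$ is periodic.

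Here and in \S\ref{First} and \S\ref{Proofs} we take $\theta=4\pi/7$ and
$$
\lambda=2\cos(3\pi/7)=0.445\dots,\qquad \nu=1-\lambda^2=0.801\dots.
$$
The minimal equation $\lambda^3-\lambda^2-2\lambda+1=0$ reads
\begin{equation}
\label{Min}
\nu(1-\lambda)=\lambda .
\end{equation}
In these sections the constants in $O(\cdot)$ depend only on a bound for $|\eta|$.

The real solutions of $\ell_{j-1}+\lambda\ell_j+\ell_{j+1}=0$ are $\ell_j=r\cos(\omega+j\theta)$ with $r\ge0$. They have period $7$, and
\begin{equation}
\label{Moments}
\sum_{j=1}^7\ell_j=0,\qquad \sum_{j=1}^7\ell_j^2=\frac{7r^2}2 .
\end{equation}
The amplitude $r$ is a norm of the vector $(\ell_0,\ell_1)$, and $(\ell_1,\ell_2)$ has the same norm. Let $r_n,\omega_n$ belong to the solution with $(\ell_0,\ell_1)=(a_n,a_{n+1})$. By (\ref{Err}),
\begin{equation}
\label{Shadow}
a_{n+j}=r_n\cos(\omega_n+j\theta)+O(1)\quad(0\le j\le7),\qquad r_{n+1}=r_n+O(1).
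\end{equation}
We call
$$
h_n=\psi(a_{n+1})+\dots+\psi(a_{n+7})
$$
the {\it height} of the orbit at time $n$.

The plan is as follows. The orbit and its shift by seven steps are two solutions of (\ref{Rec}), and they differ by at most $2$. We apply to this pair the familiar argument by which the trapezoidal rule conserves energy. On intervals of length $1$ the rule is exact. On intervals of length $2$ it is not, but the relation (\ref{Min}) makes the errors telescope. It follows that $h_n-h_0$ is bounded. To trap an orbit it is then enough to surround it by a region where the height is far from $h_0$. This region will be the boundary of a heptagon for Theorem \ref{Main}, and an ellipse for Theorem \ref{CF}.

\section{The first integral}
\label{First}

\subsection{Displacement after seven steps}

Let $(a_n)$ be an orbit and $\delta_n=a_{n+7}-a_n$. From (\ref{Rec}),
\begin{equation}
\label{Diff}
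f(a_{n+7})-f(a_n)=-\delta_{n-1}-\delta_{n+1}.
\end{equation}
By (\ref{Min}) we have
$$
X^7-1=(X^2+\lambda X+1)(X^5-\lambda X^4-\nu X^3+\nu X^2+\lambda X-1).
$$
We let $X$ act as the shift of sequences and use (\ref{Err}). The second factor vanishes at $X=1$, so $\eta$ drops out and
\begin{equation}
\label{Delta}
\delta_n=-u_{n+1}+\lambda u_{n+2}+\nu u_{n+3}-\nu u_{n+4}-\lambda u_{n+5}+u_{n+6}.
\end{equation}

\begin{lem}
\label{Two}
We have $|\delta_n|\le2$. If $\delta_n=2\sigma$ with $\sigma=\pm1$, then
$$
f(a_n+\sigma)-f(a_n)=-\delta_{n-1},\qquad
f(a_n+2\sigma)-f(a_n+\sigma)=-\delta_{n+1},
$$
and $\delta_{n-1},\delta_{n+1}\in\{0,-\sigma\}$.
\end{lem}

\begin{proof}
By (\ref{Delta}), $|\delta_n|\le1+\lambda+\nu=2+\lambda(1-\lambda)<3$. For the second claim we may take $n=0$. Put
$$
(t_1,\dots,t_6)=
\begin{cases}
(u_1,\,1-u_2,\,1-u_3,\,u_4,\,u_5,\,1-u_6)&\text{if }\sigma=1,\\
(1-u_1,\,u_2,\,u_3,\,1-u_4,\,1-u_5,\,u_6)&\text{if }\sigma=-1.
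\end{cases}
$$
In both cases $t_i\ge0$ and $t_1+t_6>0$, and the equation $\delta_0=2\sigma$ becomes
\begin{equation}
\label{Simplex}
t_1+\lambda t_2+\nu t_3+\nu t_4+\lambda t_5+t_6=\lambda(1-\lambda).
\end{equation}
Consider
$$
T=\lambda t_1-\nu t_2+\nu t_3-\lambda t_4+t_5 .
$$
The ratios of the coefficients of $T$ to those of (\ref{Simplex}) are
$$
\lambda,\quad -\nu/\lambda,\quad 1,\quad -\lambda/\nu,\quad 1/\lambda,\quad 0.
$$
The second is strictly the smallest and the fifth is strictly the largest. Since $t_1+t_6>0$, we obtain $-\nu(1-\lambda)<T<1-\lambda$. By (\ref{Min}) this is exactly
$$
0<T+\lambda<1 .
$$
Now (\ref{Delta}) with $n=-1$ shows that $\delta_{-1}+u_0$ equals $T$ if $\sigma=1$, and $1-T$ if $\sigma=-1$. In either case $0<\delta_{-1}+u_0+\sigma\lambda<1$, whence
$$
f(a_0+\sigma)-f(a_0)=\lfloor u_0+\sigma\lambda\rfloor=-\delta_{-1}.
$$
The other formula follows from (\ref{Diff}). The last claim holds because $f(y+1)-f(y)\in\{0,1\}$.
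\end{proof}

\subsection{The trapezoidal rule}

Define $V:\Z\to\Z$ by
$$
V(0)=0,\qquad V(y+1)-V(y)=f(y)+f(y+1).
$$
Put $\gamma_n=1$ if $\{|\delta_n|,|\delta_{n+1}|\}=\{0,2\}$, and $\gamma_n=0$ otherwise.

\begin{lem}
\label{Trapez}
For all $n$,
$$
V(a_{n+7})-V(a_n)-\delta_n\bigl(f(a_n)+f(a_{n+7})\bigr)=\gamma_n-\gamma_{n-1}.
$$
\end{lem}

\begin{proof}
If $|\delta_n|\le1$, the left side is $0$ by the definition of $V$. So is the right side. Indeed, for $|\delta_n|=1$ both terms vanish, and for $\delta_n=0$ we have $\delta_{n+1}=-\delta_{n-1}$ by (\ref{Diff}).

If $\delta_n=2\sigma$, then by Lemma \ref{Two} the left side is
$$
\sigma\bigl(2f(a_n+\sigma)-f(a_n)-f(a_n+2\sigma)\bigr)
=\sigma(\delta_{n+1}-\delta_{n-1})=|\delta_{n-1}|-|\delta_{n+1}|,
$$
while $\gamma_n=1-|\delta_{n+1}|$ and $\gamma_{n-1}=1-|\delta_{n-1}|$.
\end{proof}

\subsection{Proof of Theorem \ref{Integral}}

Let $E(y)=yf(y)-V(y)$ and $W_n=a_na_{n+8}-a_{n+1}a_{n+7}$. The point $(a_n,a_{n+1})$ determines the orbit, so
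\begin{equation}
\label{H}
H(a_n,a_{n+1})=\sum_{j=1}^7E(a_{n+j})+W_n+\gamma_n
\end{equation}
defines a function $H:\Z^2\to\Z$. By Lemma \ref{Trapez} and (\ref{Rec}),
\begin{align*}
E(a_{n+7})-E(a_n)+\gamma_n-\gamma_{n-1}
&=a_nf(a_{n+7})-a_{n+7}f(a_n)\\
&=-a_n(a_{n+6}+a_{n+8})+a_{n+7}(a_{n-1}+a_{n+1})\\
&=W_{n-1}-W_n .
\end{align*}
This says that $H(a_n,a_{n+1})=H(a_{n-1},a_n)$, that is, $H\circ F=H$.

It remains to estimate $H(a_0,a_1)$. Summing $f(y)=\lambda y+\eta-\frac12-s(\lambda y+\eta)$, we get
$V(y)=\lambda y^2+(2\eta-1)y-2\psi(y)+O(1)$. Therefore
$$
E(a_j)=2\psi(a_j)+(1-\eta-u_j)a_j+O(1).
$$
Let $(\ell_j)$ be the solution in \S\ref{Setting} with $(\ell_0,\ell_1)=(a_0,a_1)$. By (\ref{Shadow}) and (\ref{Moments}),
$$
\sum_{j=1}^7E(a_j)=2h_0-\sum_{j=1}^7(u_j-\eta)\ell_j+O(1).
$$
From (\ref{Err}) and $\lambda\ell_j=-\ell_{j-1}-\ell_{j+1}$ we have
$$
(u_j-\eta)\ell_j=(a_{j+1}\ell_j-a_j\ell_{j+1})-(a_j\ell_{j-1}-a_{j-1}\ell_j).
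$$
Since $(\ell_7,\ell_8)=(\ell_0,\ell_1)=(a_0,a_1)$, the sum over $1\le j\le7$ equals $a_8a_0-a_7a_1=W_0$. Hence $H(a_0,a_1)=2h_0+O(1)$.
\qed

\section{Sums of fractional parts}
\label{Sums}

In this section $\lambda$ is any irrational number, with partial quotients $c_k$ and convergents $p_k/q_k$. The two lemmas below are of a classical kind, going back to Ostrowski \cite{Os}. We prove them in the form we need.

\begin{lem}
\label{Osc}
Let $w(t)=s(t+\eta)$ or $w(t)=s(t+\eta)-s(-t+\eta)$, and put $S_n(t)=\sum_{y=0}^{n-1}w(t+\lambda y)$.
\begin{enumerate}
\item[(i)] $S_n(t)=o(n)$, uniformly in $t$.
\item[(ii)] For every $K$ there is an $L$ such that any $L$ consecutive integers contain a block $c,\dots,d$ with $\bigl|\sum_{y=c}^dw(\lambda y)\bigr|>K$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Weyl's theorem, as $w$ is Riemann integrable with mean zero.

For $m\ge1$, the Fourier coefficient $\hat w(m)$ has modulus $1/(2\pi m)$ in the first case and $|\cos2\pi m\eta|/(\pi m)$ in the second. Note that $\max(|\cos x|,|\cos2x|)\ge1/2$. So for each $k$, one of $m=q_k$, $m=2q_k$ satisfies $|\hat w(m)|\ge1/(2\pi m)$, and both satisfy $|\sin\pi m\lambda|\le4\pi/m$. By Parseval's identity,
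$$
\int_0^1S_n(t)^2dt=\sum_{m\ne0}|\hat w(m)|^2\frac{\sin^2\pi mn\lambda}{\sin^2\pi m\lambda}.
$$
Averaging over $n$ and using Fatou's lemma, we find
$$
\sup_n\int_0^1S_n(t)^2dt\ge\frac12\sum_{m\ne0}\frac{|\hat w(m)|^2}{\sin^2\pi m\lambda}=\infty .
$$
As $S_n$ is piecewise linear, there are an $n$ and an open interval on which $|S_n|>K$. The integers $c$ for which $\lambda c \bmod 1$ lies in this interval have bounded gaps. This proves (ii).
\end{proof}

Next we describe $\psi$ at the scale of a large partial quotient. Let
$$
B(t)=\frac{\langle t\rangle^2-\langle t\rangle}2=\int_0^ts(x)\,dx,\qquad \Sigma_k=c_1+\dots+c_k .
$$

\begin{lem}
\label{Parabola}
Let $k\ge1$, $q=q_k$ and $\epsilon=q_k\lambda-p_k$. For integers $y$ with $|\epsilon y|\le1$,
$$
\left|\psi(y)-\frac{B(q\eta+\epsilon y)-B(q\eta)}{q\epsilon}\right|\le2\Sigma_k+O(1)
$$
with an absolute implied constant.
\end{lem}

\begin{proof}
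The function $s$ has mean zero and variation $2$ on $\R/\Z$. The Denjoy--Koksma inequality \cite[Ch.~VI]{He} therefore gives
\begin{equation}
\label{DK}
\Bigl|\sum_{m=0}^{q_i-1}s(t+\lambda m)\Bigr|\le2\qquad(t\in\R,\ i\ge0).
\end{equation}
Every integer in $[0,q)$ is of the form $\sum_{i<k}b_iq_i$ with $0\le b_i\le c_{i+1}$. Hence replacing $y$ by $q\lfloor y/q\rfloor$ changes $\psi(y)$ by at most $2\Sigma_k$. It changes the fraction in the statement by at most $1/2$.

It remains to compare the two functions along the multiples of $q$; both vanish at $0$. Put $\rho=q|\epsilon|<1$ and $x_i=q\eta+iq\epsilon$. Their increments from $iq$ to $(i+1)q$ are
$$
P_i=\sum_{m=0}^{q-1}s\Bigl(t+\frac{mp_k}q+\frac{m\epsilon}q\Bigr)
\quad\text{and}\quad
Q_i=\frac{B(x_{i+1})-B(x_i)}{q\epsilon},
$$
where $t=\eta+iq\lambda$, so that $qt\equiv x_i \pmod 1$.

Suppose that the distance from $x_i$ to $\Z$ exceeds $\rho$. Then each $t+mp_k/q$ is farther than $|\epsilon|$ from $\Z$. From the identity $\sum_{m=0}^{q-1}s(t+m/q)=s(qt)$ we get $P_i=s(x_i)+(q-1)\epsilon/2$. Also $Q_i=s(x_i)+q\epsilon/2$, so $|P_i-Q_i|=|\epsilon|/2$. For the other $i$ we use $|P_i-Q_i|\le5/2$, which follows from (\ref{DK}).

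We have to add at most $1/\rho+1$ consecutive increments. The corresponding $x_i$ are spaced by $\rho$ in an interval of length at most $2$, so only a bounded number of them are within $\rho$ of $\Z$. The total error is $O(1)$.
\end{proof}

\section{Proof of Theorems \ref{Main} and \ref{CF}}
\label{Proofs}

We return to $\lambda=2\cos(3\pi/7)$. By Theorem \ref{Integral}, (\ref{Moments}) and (\ref{Shadow}), there is a constant $C>0$, depending only on a bound for $|\eta|$, such that all orbits satisfy
\begin{equation}
\label{Cons}
|h_n-h_0|\le C,\qquad |a_{n+1}+\dots+a_{n+7}|\le C\qquad(n\in\Z).
\end{equation}
Put $M_n=\max(a_{n+1},\dots,a_{n+7})$.

\begin{lem}
\label{Trap}
An orbit is periodic if there is an integer $m\ge\max(M_0,C)$ with
$$
\psi(m)+6\min_{|y|\le7m}\psi(y)\ge h_0+C+1 .
$$
\end{lem}

\begin{proof}
If $M_n\le m$, then $a_{n+1},\dots,a_{n+7}$ lie in $[-7m,m]$ by (\ref{Cons}). So it suffices to show that $M_n\le m$ for all $n\ge0$. Otherwise $M_n\le m<M_{n+1}$ for some $n$. Lemma \ref{Two} gives $M_{n+1}\le M_n+2$, so one of $a_{n+1},\dots,a_{n+7}$ is $m-1$ or $m$. Then
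$$
h_n\ge\psi(m)-\frac12+6\min_{|y|\le7m}\psi(y)>h_0+C,
$$
contrary to (\ref{Cons}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $z\in\Z^2$, let $U_z$ be the interior of the set of $\eta$ for which $z$ is periodic. We claim that $U_z$ is dense. Then $\bigcap_zU_z$ is the required $G_\delta$ set by Baire's theorem, and the periods are unbounded by Theorem \ref{Order} below.

Let $\Omega=\R\setminus(\Z+\lambda\Z)$. If $\eta\in\Omega$, the inequalities (\ref{SRS}) are strict, so a periodic orbit persists under small changes of $\eta$. Given a nonempty bounded open interval $I$, it is thus enough to find $\eta\in I\cap\Omega$ for which $z$ is periodic.

Take $C$ valid for all $\eta\in I$. There is a $K_0\ge C$ such that the orbit with $(a_0,a_1)=z$ has $M_0\le K_0$ and $h_0\le K_0$ for all $\eta\in I$; here we use $|\psi(y)|\le|y|/2$. Fix $\eta_0\in\Omega$ and write $\Psi=\psi_{\eta_0}$. There is an $N$ such that any $N$ consecutive integers include some $b$ with $\eta_0+\lambda b\in I+\Z$. Put
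$$
K=2K_0+1+7(1+N/2),
$$
and take an integer $L\ge\max(K_0,N)$ as in Lemma \ref{Osc} (ii) for $w(t)=s(t+\eta_0)$.

We choose a point where $\Psi$ is almost minimal on a long range, by the device of Ekeland's variational principle \cite{Ek}. By Lemma \ref{Osc} (i), the function $\Psi(y)+|y|/(15L)$ attains its minimum on $\Z$ at some $b_0$. Then
$$
\Psi(y)\ge\Psi(b_0)-1\qquad(|y-b_0|\le15L).
$$
Choose an integer $b\in[b_0,b_0+N)$ and $\eta\in I$ with $\eta\equiv\eta_0+\lambda b\pmod1$. Then $\eta\in\Omega$ and $\psi_\eta(y)=\Psi(b+y)-\Psi(b)$. Since $\Psi(b)\le\Psi(b_0)+N/2$, we have
$$
\psi_\eta(y)\ge-(1+N/2)\qquad(|y|\le14L).
$$
By the choice of $L$, two values of $\psi_\eta$ on $[L,2L]$ differ by more than $K$. Hence $\psi_\eta(m)>K-(1+N/2)$ for some $m\in[L,2L]$, and
$$
\psi_\eta(m)+6\min_{|y|\le7m}\psi_\eta(y)>K-7(1+N/2)\ge h_0+C+1 .
$$
By Lemma \ref{Trap}, $z$ is periodic for this $\eta$.
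\end{proof}

\begin{proof}[Proof of Theorem \ref{CF}]
Fix $\eta$ and suppose that some orbit is not periodic, so that $(r_n)_{n\ge0}$ is unbounded. Let $k$ be a large index as in (\ref{Hyp}), and let $q,\epsilon$ be as in Lemma \ref{Parabola}. Then $1/(q|\epsilon|)>c_{k+1}\ge1000\,\Sigma_k$. Let $\varphi\in[-1/2,1/2]$ be congruent to $q\eta$ modulo $1$. Put $\tau=1/10$ if $|\varphi|\ge1/10$, and $\tau=1/2$ otherwise.

By (\ref{Shadow}) there is an $n$ with $r_n=\tau/|\epsilon|+O(1)$, and then
$$
\epsilon a_{n+j}=\xi_j+O(|\epsilon|),\qquad \xi_j=\tau\cos(\omega+j\theta)\qquad(1\le j\le7)
$$
for some $\omega$. Lemma \ref{Parabola} gives
\begin{equation}
\label{Lower}
|h_n|\ge\frac{|D|}{q|\epsilon|}-14\,\Sigma_k-O(1),\qquad
D=\sum_{j=1}^7\bigl(B(\varphi+\xi_j)-B(\varphi)\bigr).
\end{equation}
We show that $|D|\ge7/400$, using $\sum\xi_j=0$ and $\sum\xi_j^2=7\tau^2/2$.

If $|\varphi|\ge1/10$, then $\varphi$ and all $\varphi+\xi_j$ lie together in $[0,1]$ or in $[-1,0]$. There $B$ is a quadratic polynomial with leading coefficient $1/2$, so $D=\frac12\sum\xi_j^2=7/400$.

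If $|\varphi|<1/10$, we use $-2B(t)=|t|-t^2$ for $|t|\le1$. Since $|2\xi_j|\le1$,
$$
\sum_j|\varphi+\xi_j|\ge\sum_j2\xi_j(\varphi+\xi_j)=\frac74,\qquad
\sum_j(\varphi+\xi_j)^2=7\varphi^2+\frac78 .
$$
Hence $-2D\ge7/8-7|\varphi|>7/40$.

Now (\ref{Lower}) yields $|h_n|\ge(17.5-14)\Sigma_k-O(1)$. For large $k$ this contradicts (\ref{Cons}).
\end{proof}

\begin{remark}
\label{AE}
For almost every real number, $\Sigma_k-\max_{i\le k}c_i=O(k\log k)$ by Diamond and Vaaler \cite{DV}, and $c_{k+1}>k\log k\log\log k$ infinitely often by the Borel--Bernstein theorem. For large such $k$, the term $c_{k+1}$ must be the largest of $c_1,\dots,c_{k+1}$, so $\Sigma_k=O(k\log k)$. Thus (\ref{Hyp}) holds almost everywhere.
\end{remark}

\section{Generalization}
\label{Gen}

The proofs of Theorems \ref{Main} and \ref{Integral} also apply to $\lambda=(1-\sqrt5)/2$, with five steps in place of seven. There
$$
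a_{n+5}-a_n=-u_{n+1}+\lambda u_{n+2}-\lambda u_{n+3}+u_{n+4}
$$
has modulus less than $2$, and no correction $\gamma_n$ is needed. We do not know an analogue of Lemma \ref{Two} for other cubic values. Still, the sums $\psi$ give information for every angle.

\begin{thm}
\label{Order}
Let $\lambda\in(-2,2)\setminus\{0,\pm1\}$ and $\eta\in\R$. Then $F$ has infinite order. In particular, if all orbits of $F$ are periodic, then the periods are unbounded.
\end{thm}

This is easy when $\theta/\pi$ is irrational (cf.\ \cite[Lemma 1]{AP}). The rational case is a lattice counterpart of the existence of aperiodic points for outer billiards on regular polygons, which was proved in \cite{BKRT} by scissors congruence invariants.

\begin{proof}
Let $A(x,y)=(y,-x-\lambda y)$, and suppose that $F^N$ is the identity. We have $F^nz=A^nz+O(1)$ for $|n|\le N$, where constants may now depend on $\lambda,\eta,N$. Hence $A^N$ is the identity and $\zeta=e^{i\theta}$ satisfies $\zeta^N=1$. So $\lambda$ is an algebraic integer, and it is irrational because $\lambda\ne0,\pm1$.

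Multiply (\ref{Err}) by $\zeta^n$ and sum over $n$ modulo $N$. As $\zeta+\lambda+\zeta^{-1}=0$ and $\sum\zeta^n=0$, we obtain
\begin{equation}
\label{Zero}
\sum_{n=0}^{N-1}\zeta^nv(F^nz)=0\quad(z\in\Z^2),\qquad\text{where }v(x,y)=s(\lambda y+\eta).
\end{equation}
Take integers $c\le d$ and $Y>d-c$, and sum (\ref{Zero}) over the lattice points of the rectangle $S=[0,Y]\times[c,d]$. If $z$ lies in just one of the sets $F^n(S\cap\Z^2)$ and $A^nS\cap\Z^2$, then just one of $F^{-n}z$, $A^{-n}z$ lies in $S$. Such a $z$ is within bounded distance of the boundary of $A^nS$, so there are $O(Y)$ of them. Let $l_n(y)$ be the length of the horizontal section of $A^nS$ at level $y\in\Z$. It differs by at most $1$ from the number of lattice points on that section, and $O(Y)$ sections are nonempty. Therefore
\begin{equation}
\label{Strip}
\Bigl|\sum_{n=0}^{N-1}\zeta^nT_n\Bigr|\le C_1Y,\qquad
T_n=\sum_{y\in\Z}s(\lambda y+\eta)\,l_n(y),
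\end{equation}
with $C_1$ independent of $c$, $d$ and $Y$.

Fix $c,d$ and let $Y\to\infty$. If $\zeta^n=\pm1$, then $A^nS=\pm S$ and
$$
T_n=Y\sum_{y=c}^ds(\pm\lambda y+\eta).
$$
Otherwise $A^n$ has no real eigenvector, so the long sides of $A^nS$ are not horizontal. Then $l_n$ is unimodal, bounded independently of $Y$, and supported on an interval of length $O(Y)$. Partial summation and Lemma \ref{Osc} (i) give $T_n=o(Y)$.

Among $\zeta^0,\dots,\zeta^{N-1}$, the value $-1$ occurs either never or as often as $1$. Dividing (\ref{Strip}) by $Y$, we conclude that $|\sum_{y=c}^dw(\lambda y)|\le C_1$ for all $c\le d$, where $w$ is one of the two functions in Lemma \ref{Osc}. This contradicts part (ii) of that lemma.
\end{proof}

Finally we change the rounding. For any $g:\Z\to\Z$, the map $(x,y)\mapsto(y,-x-g(y))$ is a bijection of $\Z^2$, and like $F$ it is conjugate to its inverse by $(x,y)\mapsto(y,x)$. Orbits of invertible discretizations of irrational rotations are believed to be periodic on probabilistic grounds \cite{AV}. This can fail for every angle.

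\begin{thm}
\label{Escape}
Let $\lambda\in(-2,2)$. Put $g(0)=2$ and
$$
g(y)=4\left\lfloor\frac{(\lambda+2)y}4+\frac12\right\rfloor-2y\qquad(y\ne0),
$$
so that $|g(y)-\lambda y|\le2$ for all $y$. The sequence defined by
$$
a_{n-1}+g(a_n)+a_{n+1}=0,\qquad (a_0,a_1)=(0,-1),
$$
is unbounded.
\end{thm}

We use the well-known fact that a symmetric periodic orbit has a second center of symmetry \cite[Lemma 2]{AP}. The rule $g$ is designed to leave no place for it.

\begin{proof}
We have $a_{-1}=-1=a_1$, hence $a_{-n}=a_n$ for all $n$. As $g$ takes even values, $a_n\equiv n\pmod2$. If the sequence is bounded, then it is periodic, and its least period is an even number $2k$. Then $a_{k+1}=a_{-k-1}=a_{k-1}$, so $2a_{k+1}=-g(a_k)$. If $a_k\ne0$, this gives $2a_{k+1}\equiv2a_k\pmod4$, which is impossible because $a_k$ and $a_{k+1}$ have opposite parity. Thus $(a_k,a_{k+1})=(0,-1)$ and $k$ is a period, a contradiction.
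\end{proof}

\end{document}
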